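\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\,\square\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{Vertex-transitive partial cubes: finitely many primes\\ in every degree greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cayley graphs of finite Coxeter groups are the model examples of vertex-transitive partial cubes, a class that has been classified only up to degree three. We prove that, for every $r$, each vertex-transitive partial cube of degree $r$ is a Cartesian product of even cycles and one of finitely many graphs. We also prove Marc's conjecture that the middle level graphs are the only vertex-transitive partial cubes of girth six; regularity turns out to be sufficient. When 4-cycles are allowed there are many more examples. For $r\ge16$ we construct at least $2^{\sqrt r/8}$ prime vertex-transitive partial cubes of degree at most $r$, some of which are not antipodal.
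\end{abstract}

\section{Introduction and preliminaries}

A \emph{partial cube} is an isometric subgraph of a hypercube; the class was characterized by Djoković \cite{Dj}. All graphs in this paper are finite and simple. The best known vertex-transitive partial cubes are the Cayley graphs of finite Coxeter groups. Marc \cite{Mmirror} showed that they coincide with the \emph{mirror graphs} of Brešar, Klavžar, Lipovec and Mohar \cite{BKLM}, in which every class of parallel edges is reversed by an automorphism. Call a graph with at least two vertices \emph{prime} if it is not a Cartesian product of two smaller graphs. By Coxeter's classification \cite{Cox}, the prime mirror graphs of degree two are the even cycles of length at least six, and in every other degree there are only finitely many.

Much less is known if the mirrors are dropped and only vertex-transitivity is kept. New examples appear. One is the \emph{middle level graph} of degree $r$, formed by the subsets of sizes $r-1$ and $r$ of a $(2r-1)$-set, with adjacency given by inclusion. Another is the 7-cube with a Hamming code removed \cite{BDT}. Marc \cite{Mcubic} proved that the cubic vertex-transitive partial cubes are the even prisms and four further graphs. He raised the classification problem for higher degrees, and conjectured that the middle level graphs are the only examples of girth six \cite[Conjecture 1]{Mcubic}. In arbitrary degree the known classifications need additional hypotheses. They cover regular median graphs \cite{Mu}, distance-regular \cite{We} and 2-arc-transitive \cite{XFX1} partial cubes, regular partial cubes of girth more than six \cite{Mgirth}, and regular partial cubes whose convex cycles all have the same length \cite{XFX2}. On the geometric side, Winter \cite{Wi} showed that vertex-transitive zonotopes come from reflection groups.

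Our main result is that the finiteness in Coxeter's classification needs no mirrors: \emph{for every $r\neq2$ there are only finitely many prime vertex-transitive partial cubes of degree $r$} (Theorem \ref{thm:main}). This classifies the vertex-transitive partial cubes of each degree up to finitely many prime factors. The proof passes to a scaling limit, identifies it as a product of circles, and then recovers an exact Cartesian factor of the graph. It uses compactness, and so gives no explicit bound on the size of the primes.

We complement this with two results on what the primes are. Without 4-cycles we determine them all: \emph{every regular partial cube without 4-cycles is $K_1$, an even cycle or a middle level graph} (Theorem \ref{thm:girth}). This proves Marc's conjecture and answers the closing question of \cite{XFX2}. With 4-cycles, the number of primes of degree at most $r$ grows faster than any polynomial in $r$, and, unlike mirror graphs, they need not be antipodal (Theorem \ref{thm:many}). The remainder of this section fixes notation and states the one deep result that we quote. Section 2 contains the proofs.

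We identify the vertex set $V$ of a partial cube $G$ with a subset of $\{-1,1\}^E$ on which no coordinate is constant, so that $n=|E|$ is the \emph{isometric dimension}. The distance is denoted by $d$. We write $v^e,v^{ef},\dots$ for the vector obtained from $v$ by changing the indicated coordinates. The edge $vv^e$ has \emph{label} $e$, and it \emph{leads from $v$ toward} $z$ if $v_e\neq z_e$. The set of labels of the edges at $v$ is $A(v)$, and the set of labels in a subgraph $K$ is $L(K)$. The graph is \emph{antipodal}, or harmonic-even, if $V=-V$.

The following facts are standard \cite{HIK,Ov}. The embedding is unique up to signed permutations of the coordinates, so isomorphisms of partial cubes are induced by signed permutations. The convex subgraphs are the intersections of \emph{halfspaces} $\{v:v_e=\pm1\}$. Thus an edge with an end in a convex subgraph $K$ belongs to $K$ exactly when its label is in $L(K)$. In particular, two distinct convex cycles with a common vertex have incomparable label sets. The labels along a convex cycle form a word $ww$, where $w$ has no repeated letter. The interval $I(u,v)$ is the convex set of all vertices that agree with $u$ wherever $v$ does. For $B\subseteq E$, the restrictions $v|_B$ of the vertices induce a partial cube $G_B$.

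We record two simple estimates. If $G$ is vertex-transitive, then $\sum_{w}d(v,w)$ does not depend on $v$. Comparing the two ends of an edge gives
\begin{equation}\label{eq:bal}
\sum_{w\in V}w_e=0\quad\text{for all }e\in E,\qquad\text{and hence}\qquad n/2\le\diam(G)\le n .
\end{equation}
In any partial cube, a vertex $v$ is determined by $A(v)$ and $v|_{A(v)}$, because some edge at $v$ leads toward any other vertex. So if $G$ is regular of degree $r\ge1$, then
\begin{equation}\label{eq:size}
|V|\le(2n)^r .
\end{equation}

By a \emph{normed torus} we mean $T=\R^k/\Z^k$, $k\ge1$, with the quotient metric $\delta$ of a norm $\|\cdot\|$ on $\R^k$. The next theorem is due to Benjamini, Finucane and Tessera and rests on the structure of approximate groups \cite{BGT}.

\begin{thm}[{\cite[Theorem 1]{BFT}}]\label{thm:bft}
Let $(X_i)$ be connected vertex-transitive graphs with $|X_i|\to\infty$ and $|X_i|=O(\diam(X_i)^q)$ for some $q$. After the graphs are rescaled to diameter one, a subsequence converges to a normed torus in the Gromov--Hausdorff sense.
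\end{thm}

\section{Results}

We treat first the \emph{square-free} partial cubes, those without 4-cycles. They have two immediate properties.
\begin{enumerate}
\item[(S1)] The label of an edge is the only label that occurs at both of its ends.
\item[(S2)] A path with labels $a,b,c,a$ lies on a convex hexagon.
\end{enumerate}
For (S2), the ends $x$ and $x^{bc}$ of the path have a common neighbor. It is not $x^b$, by (S1), so it is $x^c$. The resulting hexagon is convex, since either of the other two vertices of its 3-cube would create a 4-cycle.

Say that $G$ has \emph{property} (H) if any two distinct convex cycles with a common path of length two are hexagons. Lemma \ref{lem:H} will show that every square-free partial cube has this property, by an induction that uses the following lemma.

\begin{lem}\label{lem:close}
Let $G$ be a square-free partial cube with property {\rm(H)}. Suppose that the edge $vv^a$ and all edges of a path $v=v_0,v_1,\dots,v_t$, $t\geq1$, lead toward a vertex $z$. Suppose also that $v_1\ne v^a$ and that $a\notin A(v_i)$ for $0<i<t$. Then the path $v^a,v_0,\dots,v_t$ lies on a convex cycle contained in $I(v,z)$.
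\end{lem}

\begin{proof}
We use induction on $d(v,z)$; the hypotheses force $d(v,z)\ge2$. For distinct labels $a,b$ leading from $v$ toward $z$, write $a\sim b$ if $vv^a$ and $vv^b$ lie on a convex cycle in $I(v,z)$.

\emph{Step 1: the conclusion holds if $v_1=v^b$ and $a\sim b$.} Let $D$ be a cycle that witnesses $a\sim b$. Its first half, read from $v$ through $v_1$, leads toward $z$ and ends with the label $a$. We are done unless the path leaves $D$. Suppose that it first does so at $v_i$, $0<i<t$, along an edge with label $c$. Since $a\notin A(v_i)$, the first half of $D$ continues from $v_i$ with at least two more labels $e,f$. By (S1) and induction, the path $v_i^c,v_i,v_i^e,v_i^{ef}$ lies on a convex cycle $D'\neq D$. By (H), both $D$ and $D'$ are hexagons. Hence $i=1$ and $f=a$, and $D'$ has an edge with label $a$ at $v_1^c=v_2$. Thus $t=2$, and (S2) applied to $v^a,v,v_1,v_2,v_2^a$ gives the required cycle.

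\emph{Step 2: if $a\sim m\sim b$ and $a\ne b$, then $a\sim b$.} Let $c$ lead from $v^m$ toward $z$. By (S1) and Step 1, the path $v,v^m,v^{mc}$ lies on a convex cycle through $v^a$ and on another through $v^b$. Both are hexagons by (H), so $v^{ac}$ and $v^{bc}$ are vertices. Now apply (S2) to the path $v^{ac},v^a,v,v^b,v^{bc}$.

\emph{Step 3: the relation $\sim$ is connected.} This is a form of the known fact that convex cycles generate all cycles of a partial cube, cf.~\cite{CKM}. Suppose that the edges leading from $v$ toward $z$ split into two nonempty classes that are unrelated by $\sim$. Choose $w\in I(v,z)$ nearest to $v$ such that edges of both classes lead toward $w$. The vertices of $I(v,w)\setminus\{v,w\}$ then fall into two nonempty sets $X$ and $Y$, according to the class that leads toward them, and there is no edge between $X$ and $Y$.

Identify each vertex of $I(v,w)$ with the set of coordinates in which it differs from $v$. Each of $X$ and $Y$ contains the interior of a shortest $v,w$-path, and hence a set of every size from $1$ to $|w|-1$. A shortest path from $x\in X$ to $y\in Y$ passes through $v$ or $w$, so $x\cap y=\emptyset$ or $x\cup y=w$. If $|x|+|y|=|w|$, both alternatives say that $y=w\setminus x$. So $X$ and $Y$ have exactly one member of each size. Then $I(v,w)$ is a convex cycle through edges of both classes, a contradiction.

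By Steps 2 and 3, Step 1 always applies.
\end{proof}

The next proof shows that convex cycles of length at least eight are gated in square-free partial cubes. The same conclusion was obtained for partial cubes of VC-dimension two in \cite{CKP}.

\begin{lem}\label{lem:H}
Every square-free partial cube has property {\rm(H)}.
\end{lem}

\begin{proof}
Let $C$ be a convex cycle of length $2\ell\ge8$ and put $L=L(C)$. Call a vertex \emph{bad} if its restriction to $L$ is not the restriction of a vertex of $C$.

Suppose that a convex cycle $C'\ne C$ contains both edges of $C$ at a vertex $c$. The vertex of $C'$ opposite to $c$ differs from $c$ in the labels of these two edges. On $C$, only the vertex opposite to $c$ has this property, and it differs from $c$ in all of $L$. Since $L\not\subseteq L(C')$, the cycle $C'$ contains a bad vertex. It is therefore enough to prove that bad vertices never exist.

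Take a counterexample $G,C$ with as few vertices as possible. Proper convex subgraphs of $G$ have property (H), so Lemma \ref{lem:close} applies in them. Put $O=E\setminus L$. A halfspace containing $C$ has no bad vertex, so every bad vertex differs from $C$ in all coordinates of $O$.

Write $C=(c_0c_1\dots c_{2\ell-1})$, with indices modulo $2\ell$, and let $e_i=e_{i+\ell}$ be the label of $c_{i-1}c_i$. Call an arc $[i,j]=c_i\dots c_j$ with at least two edges \emph{special} if it is a maximal common path of $C$ and another convex cycle.

Special arcs exist. Indeed, let $z$ be bad and let $v\in C$ be farthest from $z$. Both edges of $C$ at $v$ lead toward $z$. Since $z$ is bad, it agrees with $v$ in some coordinate of $L$, so $I(v,z)$ does not contain $C$. Lemma \ref{lem:close}, applied in $I(v,z)$, gives another convex cycle through these two edges.

Consider any special arc. Number the vertices so that it is $[0,m]$, and let $C'$ be the other cycle. Then $2\le m<\ell$, and $O\subseteq L(C')$ because $C'$ contains a bad vertex. Read from $c_0$, the labels of $C'$ are $e_1\dots e_m\,w\,e_1\dots e_m\,w$, where the word $w$ begins and ends with letters of $O$.

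We show that $w$ has no letter from $L$. The vertices reached from $c_m$ along proper prefixes of $w$ are not bad. So the letters of $L$ in $w$ describe a walk on $C$ from $c_m$, and they must be $e_{m+1},\dots,e_{m+t}$ in this order, for some $0\le t\le\ell-m$. If $t>0$, the same argument for $w$ read backwards from $c_0$ shows that the last of them is $e_\ell$. This gives $L\subseteq L(C')$, which is impossible. Hence $w$ is an ordering of $O$.

Let $z\in C'$ be reached from $c_m$ along $we_1$. It differs from $c_\ell$ exactly in $O\cup\{e_1,e_{m+1},\dots,e_\ell\}$. Thus $I(c_\ell,z)$ is a proper convex subgraph that has no edge labeled $e_2$ or $e_m$. Apply Lemma \ref{lem:close} in it, with $a=e_1$ and the path $c_\ell,c_{\ell-1},\dots,c_m$; the condition on the inner vertices holds because $C$ is convex. We obtain a convex cycle that contains $[m,\ell+1]$ but neither $c_{m-1}c_m$ nor $c_{\ell+1}c_{\ell+2}$. We have proved:
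\[
\text{if $[i,j]$ is special, then so is $[j,i+\ell+1]$.}
\]
Applying this three times to $[0,m]$ shows that $[m+\ell+1,2\ell+2]$ is special. So $c_2$ is incident with an edge labeled in $O$. This edge lies on $C'$, since $c_2\in C'$ and $O\subseteq L(C')$. Hence $c_2$ is not an inner vertex of $[0,m]$, that is, $m=2$. So every special arc has two edges. For the special arc $[2,\ell+1]$ this means $\ell=3$, a contradiction.
\end{proof}

\begin{thm}\label{thm:girth}
A regular square-free partial cube is $K_1$, an even cycle, or a middle level graph.
\end{thm}

\begin{proof}
We may assume that the degree $r$ is at least three. Say that two coordinates \emph{cross} if all four pairs of signs occur in them.

A path with labels $e,f,g$, where $e$ and $g$ cross, lies on a convex cycle. To see this, choose a vertex $z$ that differs from the two inner vertices in both $e$ and $g$. The middle edge leads toward $z$ from one of its ends, and Lemma \ref{lem:close} applies at that end with $t=2$.

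Let $W$ be an inclusion-minimal halfspace, with coordinate $e$. We show that $e$ crosses every other coordinate. It crosses every $f\in L(W)$, as otherwise a halfspace of $f$ would be properly contained in $W$. Take an edge $vv^e$ with $v\in W$. Let $f\in A(v)\setminus\{e\}$ and $g\in A(v^f)\setminus\{f\}$. By (S1), $g\in L(W)$, so the path $v^e,v,v^f,v^{fg}$ lies on a convex cycle. There are $r-1\ge2$ choices of $g$, so all these cycles are hexagons by Lemma \ref{lem:H}. Hence $v^{eg}$ and $v^{egf}$ are vertices.

By regularity, for each $f$ the possible labels $g$ are exactly those of $A(v^e)\setminus\{e\}$. By regularity again, the neighbors of each $v^{eg}$ are $v^e$ and the $r-1$ vertices $v^{egf}$, and all of them are incident with an edge labeled $e$. The halfspace $V\setminus W$ is connected, so each of its edges is of the form $v^ev^{eg}$ for some such $v$ and $g$. Its label therefore belongs to $L(W)$ and crosses $e$.

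If two coordinates did not cross, one halfspace would be properly contained in another, and then so would a minimal halfspace. We have just excluded this. So every path of length three lies on a convex cycle, and this cycle is a hexagon by Lemma \ref{lem:H} and $r\geq 3$.

The remaining step is also in \cite{XFX1,XFX2}. For a path $u,w,x$ with labels $a,b$, the hexagons and (S1) give $A(x)\setminus\{b\}=A(u)\setminus\{a\}$. So $A(u)\cup A(w)$ is the same set for all edges $uw$. It equals $E$, and $|E|=2r-1$ by (S1). Map the vertices $u$ of one color class to $A(u)$, and the vertices $w$ of the other to $E\setminus A(w)$. Along an edge with label $a$, the image changes exactly in the element $a$. The map is thus an embedding of $G$ into the middle level graph of degree $r$. Both graphs are connected and $r$-regular, so it is an isomorphism.
\end{proof}

We turn to examples with 4-cycles. The polynomial
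\[
g(x_1,x_2,x_3,x_4)=\tfrac12(x_1x_2+x_2x_3+x_3x_4-x_4x_1)
\]
takes the values $\pm1$ on $\{-1,1\}^4$, and $g^{-1}(1)$ is an isometric 8-cycle. Up to symmetry it is the function iterated by Ambainis \cite{Am} in query complexity; related recursions occur in Tarannikov's work on resilient functions \cite{Ta}. We show that its compositions give partial cubes.

Let $\tau$ be a rooted tree in which every vertex has no children or two unordered children. Let $\lambda(\tau)$ be its number of leaves. For the one-vertex tree put $f_\tau(x)=x$. If the two subtrees at the root are $\alpha$ and $\beta$, in either order, put
\[
f_\tau(y_1,y_2,y_3,y_4)=g\bigl(f_\alpha(y_1),f_\beta(y_2),f_\alpha(y_3),f_\beta(y_4)\bigr),
\]
where $y_1,\dots,y_4$ are disjoint lists of variables. Then $f_\tau$ is a homogeneous multilinear polynomial of degree $\lambda(\tau)$, and all of its $n(\tau)=2n(\alpha)+2n(\beta)$ variables occur in it. Let $G(\tau)$ be the subgraph of the hypercube induced by $f_\tau^{-1}(1)$.

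\begin{lem}\label{lem:trees}
If $\lambda(\tau)\ge2$, then $G(\tau)$ is a prime vertex-transitive partial cube of degree $n(\tau)-\lambda(\tau)$ on $2^{n(\tau)-1}$ vertices. It is antipodal exactly when $\lambda(\tau)$ is even, and it determines $\tau$.
\end{lem}

\begin{proof}
Call a coordinate \emph{sensitive} at a point if changing it changes the value of the function. We prove two statements by induction on $\tau$.
\begin{enumerate}
\item[(a)] The signed permutations $\gamma$ with $f_\tau\circ\gamma=\pm f_\tau$ act transitively on the whole hypercube.
\item[(b)] Every point has exactly $\lambda(\tau)$ sensitive coordinates, and changing any nonempty set of them changes the value of $f_\tau$.
\end{enumerate}
Both are clear for the one-vertex tree. The maps $x\mapsto(x_3,x_2,x_1,-x_4)$ and $x\mapsto(-x_1,x_4,x_3,x_2)$ preserve $g$ and send $(1,1,1,1)$ to its two neighbors on the 8-cycle. The map $x\mapsto(-x_1,x_2,-x_3,x_4)$ negates $g$. So these three maps generate a group that is transitive on $\{-1,1\}^4$. At $(1,1,1,1)$ the sensitive coordinates are $x_2$ and $x_3$, and changing both also changes $g$. By symmetry, every point has one sensitive coordinate in $\{x_1,x_3\}$ and one in $\{x_2,x_4\}$, with the same property.

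A coordinate is sensitive for $f_\tau$ exactly when it is sensitive for an inner function that feeds a sensitive input of $g$. This gives (b). By (a) for $\alpha$ and $\beta$, each inner function is negated by some signed permutation, and the signed permutations that preserve it are transitive on both of its level sets. Hence the three maps above lift to symmetries of $f_\tau$ up to sign, and any two points with the same four inner values are equivalent. This gives (a).

By (a), $G(\tau)$ is vertex-transitive. By (b), it has the stated degree, and two distinct vertices $v,w$ differ in a coordinate that is not sensitive at $v$. So $v$ has a neighbor closer to $w$, and $G(\tau)$ is isometric. Homogeneity shows that $f_\tau$ has mean zero, which gives the order, and that $f_\tau(-v)=(-1)^{\lambda(\tau)}f_\tau(v)$. No coordinate is constant on $G(\tau)$, since $f_\tau$ would then have degree one. The statement on antipodality follows.

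A Cartesian factorization would split the coordinates so that $V=V_1\times V_2$. As $V$ is half of the hypercube, one of the $V_i$ would be a full cube, and $f_\tau$ would not depend on its variables. So $G(\tau)$ is prime.

Finally, $G(\tau)$ determines $f_\tau$ up to signed permutations. It thus determines the graph $K_\tau$ on the variables in which two variables are adjacent if they occur in a common monomial. This graph is connected, being the join of $K_\alpha\sqcup K_\alpha$ and $K_\beta\sqcup K_\beta$. The two parts of the join are the components of its complement. So $K_\tau$ determines $K_\alpha$ and $K_\beta$, and by induction it determines $\tau$.
\end{proof}

\begin{thm}\label{thm:many}
For $r\ge16$ there are at least $2^{\sqrt r/8}$ prime vertex-transitive partial cubes of degree at most $r$. There is a vertex-transitive partial cube of degree $7$ on $512$ vertices that is not antipodal.
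\end{thm}

\begin{proof}
Let $t_h$ count our trees of height at most $h$. Then $t_2=4$ and $t_{h+1}\ge t_h^2/2$, so $t_h\ge2\cdot2^{2^{h-2}}$ for $h\ge2$. These trees satisfy $n(\tau)\le4^h$. Choose $h$ with $4^h\le r<4^{h+1}$, discard the one-vertex tree, and apply Lemma \ref{lem:trees}. For the second statement take the tree with three leaves, which has $n(\tau)=10$.
\end{proof}

We now prepare the main theorem. In the next three lemmas $G$ is a vertex-transitive partial cube and $\Gamma$ is its automorphism group. The sets $B_1,\dots,B_k$ are pairwise disjoint nonempty subsets of $E$ that are permuted by $\Gamma$; they need not cover $E$. The stabilizer $\Gamma_j$ of $B_j$ may be intransitive on $V$, but the following holds.

\begin{lem}\label{lem:block}
The group $\Gamma_j$ is transitive on the vertices of $G_{B_j}$.
\end{lem}

\begin{proof}
The group $\Gamma$ acts on the disjoint union of the graphs $G_{B_1},\dots,G_{B_k}$. It permutes the sets $\{v|_{B_1},\dots,v|_{B_k}\}$, $v\in V$, transitively, so they all meet a given orbit in the same number of points. For an edge $uv$ with label in $B_j$, the two sets differ only in that $u|_{B_j}$ is replaced by $v|_{B_j}$. Hence some $\gamma\in\Gamma$ maps $u|_{B_j}$ to $v|_{B_j}$, and necessarily $\gamma\in\Gamma_j$. The lemma follows because $G$ is connected.
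\end{proof}

The next lemma recognizes a cycle from an inequality, which will allow us to draw an exact conclusion from approximate information. We identify $\C$ with the Euclidean plane.

\begin{lem}\label{lem:circle}
Let $B=B_j$ have at least two elements, and let $\zeta$ map $V$ to the unit circle. Suppose that for every $\gamma\in\Gamma_j$ there is $R_\gamma\in O(2)$ with $\zeta(\gamma v)=R_\gamma\zeta(v)$ for all $v$. If
\[
z_e=\frac1{|V|}\sum_{v\in V}v_e\,\zeta(v)
\]
satisfies $|z_e|>1/2$ for all $e\in B$, then $G_B$ is a cycle.
\end{lem}

\begin{proof}
Put $u_e=z_e/|z_e|$ and define $\rho(v)=\sum_{e\in B}v_eu_e$ on the vertices of $G_B$. If $(\gamma v)_f=\varepsilon v_e$ for all $v$, where $\varepsilon=\pm1$, then $z_f=\varepsilon R_\gamma z_e$. Hence $\rho(\gamma v)=R_\gamma\rho(v)$, and $|\rho|$ is constant by Lemma \ref{lem:block}. Along an edge with label $f$, the value of $\rho$ changes by $\pm2u_f$. So all edges are mapped to chords of length two of a fixed circle, and these subtend the same angle $\theta\in(0,\pi]$.

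Fix $e\in B$, let $F=\{f\in B:u_f=\pm u_e\}$, and write $u_f=\varepsilon_fu_e$ for $f\in F$. We show that
\[
S(v)=\sum_{f\in F}\varepsilon_fv_f
\]
takes exactly two values, which differ by two. If $\rho$ takes only two values, then $F=B$ and $\rho=Su_e$, and this is clear.

Suppose that $\rho$ takes more than two values. Then $\theta<\pi$, and we orient each edge so that $\rho$ is multiplied by $\omega=\exp(i\theta)$ along it. Each element of $\Gamma_j$ preserves all orientations or reverses all of them. If one vertex were a source or a sink, then every vertex would be one, and by connectivity $\rho$ would take only two values. So there is a directed cycle. It follows that $\omega$ has finite order $M$, and that $\rho(v)=\rho_0\,\omega^{t(v)}$ for a \emph{level} $t(v)\in\Z/M\Z$ that increases by one along each directed edge.

The increments $\rho_0\omega^t(\omega-1)$ of $\rho$ are different at different levels. The function $S$ increases by two when the increment is $2u_e$, decreases by two when it is $-2u_e$, and is otherwise unchanged. At least one of these two increments occurs. A directed cycle visits all levels and returns to its initial value of $S$, so both occur, each at one level. Hence $S$ is a function of the level, and takes two values that differ by two.

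In both cases $S$ is integer valued and has mean zero on $V$ by \eqref{eq:bal}. So $S=\pm1$, and
\[
\frac{|F|}2<\sum_{f\in F}|z_f|=\Bigl|\sum_{f\in F}\varepsilon_fz_f\Bigr|=\Bigl|\frac1{|V|}\sum_{v\in V}S(v)\zeta(v)\Bigr|\le1 .
\]
Thus $F=\{e\}$ for every $e$. As $|B|\ge2$, we are in the second case, and the increment of an edge determines its label. Every vertex therefore has at most one outgoing and one incoming edge, and $G_B$ is a cycle.
\end{proof}

\begin{lem}\label{lem:split}
Suppose that every $G_{B_j}$ is a cycle, and let $s$ be the number of coordinates outside $B_1\cup\dots\cup B_k$. If $|B_1|>2k^2(s+2k)$ and $G$ has a path of length $2k$ with all labels in $B_1$, then $G=G_{B_1}\B G_{E\setminus B_1}$.
\end{lem}

\begin{proof}
Let $C=G_{B_1}$, a cycle of length $2|B_1|$. Let $\Gamma_0$ consist of the elements of $\Gamma_1$ that act on $C$ as rotations. It has index at most $2k$ in $\Gamma$, and hence at most $2k$ orbits on $V$. Partition $V$ into \emph{lines} according to the coordinates outside $B_1$. The lines are convex and are permuted by $\Gamma_0$. Restriction to $B_1$ identifies a line with a subpath of $C$ or with all of $C$; in the latter case we call it \emph{full}. We must show that all lines are full.

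A line with more than $2k$ vertices has two vertices in the same $\Gamma_0$-orbit. It is then invariant under a nontrivial rotation of $C$, so it is full. In particular, a full line exists.

Let $K$ be a full line, and let an edge with label $f$ join it to another line $K'$. The stabilizer $\Lambda$ of $K$ in $\Gamma_0$ has at most $2k$ orbits on $K$. They have equal size, since $\Lambda$ acts by rotations. So the $\Lambda$-orbit of our edge consists of at least $|B_1|/k$ edges leaving $K$, and all labels that occur in this orbit occur equally often.

For $j\ne1$, the line $K$ restricts to a single vertex of the cycle $G_{B_j}$, so at most two labels of $B_j$ occur on edges leaving $K$. Altogether these edges carry at most $s+2k$ labels. Hence at least $|B_1|/(k(s+2k))>2k$ of them have label $f$. They end at distinct vertices of $K'$, so $K'$ is full. By connectivity all lines are full.
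\end{proof}

The last lemma determines the normed tori that can be limits of partial cubes. Its first step, the reduction to cuts that are monotone along geodesics, follows Cheeger and Kleiner \cite{CK} and Lee and Raghavendra \cite{LR}. A related discrete question, for quadrangulations of the torus, is treated in \cite{WCX}.

\begin{lem}\label{lem:torus}
Let $T=\R^k/\Z^k$ be a normed torus and let $D=\Q^k/\Z^k$. Let $\xi\colon D\to\{-1,1\}$ be a random function with
\[
\Pr\bigl(\xi(x)\ne\xi(y)\bigr)=\delta(x,y)\qquad\text{for all }x,y\in D .
\]
Then, in a suitable basis of $\Z^k$, the norm has the form $\sum_jw_j|x_j|$, and almost surely $\xi$ is constant or of \emph{type $j$} for some $j$. Type $j$ means that $\xi(x)=\sgn\cos2\pi(x_j-a)$ for some $a\in\R$ and all $x\in D$. Every type has positive probability.
\end{lem}

\begin{proof}
Regard $\xi$ as a periodic coloring of $\Q^k$. Call $s\in\Q^k$ \emph{short} if $\|s\|=\delta(0,s)$. Every point of $D$ has a short representative. Let $s$ be short and let $t\in[0,1]$ be rational. Then $ts$ is short and $\delta(x,x+ts)+\delta(x+ts,x+s)=\delta(x,x+s)$. The difference between the two sides is twice the probability that $\xi(x)=\xi(x+s)\ne\xi(x+ts)$. Hence, almost surely, for all $x\in\Q^k$ and all such $s$ and $t$,
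\begin{equation}\label{eq:mono}
\xi(x)=\xi(x+s)\quad\Longrightarrow\quad\xi(x+ts)=\xi(x).
\end{equation}

Consider a nonconstant coloring that satisfies \eqref{eq:mono}. In a sufficiently small open ball, each color class is closed under rational convex combinations. The real convex hulls of the two classes are disjoint, since rational polytopes that intersect have a common rational point. So either the ball is monochromatic, or a hyperplane cuts it into two open parts of opposite colors.

Let $\Sigma\subset\R^k$ be the intersection of the closures of the two color classes. It is nonempty, closed and locally a hyperplane. Hence it is a locally finite union of disjoint, and therefore parallel, hyperplanes. The open slabs between them are monochromatic and alternate in color. By periodicity, $\Sigma=\chi^{-1}(P)$, where $\chi$ is a linear functional with $\chi(\Z^k)=\Z$ and $P\subset\R$ is 1-periodic with an even number of points per period.

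Let $\ell\le1/2$ be the smallest gap of $P$. Every short $s$ has $|\chi(s)|\le\ell$. Otherwise a suitable short multiple of $s$ could be placed across the narrowest slab, with its ends in the two adjacent slabs, against \eqref{eq:mono}. Some short $s$ has $\chi(s)\in\frac12+\Z$, so $\ell=1/2$. Thus
\begin{equation}\label{eq:short}
|\chi(s)|\le\tfrac12\quad\text{for all short }s,
\end{equation}
and there is $a$ such that $\xi(x)=\sgn\cos2\pi(\chi(x)-a)$ wherever the cosine is nonzero. A fixed pair $(\chi,a)$ occurs with probability zero, because it separates arbitrarily close points of $D$. So almost surely $a$ is irrational and the formula holds on all of $D$.

The nonzero integral functionals that satisfy \eqref{eq:short} span the dual space. Otherwise they would all vanish at some $x\in\Q^k\setminus\Z^k$, and we would get $\delta(0,x)=0$. Choose $k$ independent ones $\chi_1,\dots,\chi_k$. The parallelepiped $\Pi=\{x:|\chi_j(x)|\le1/2\text{ for all }j\}$ contains all short vectors, so its $\Z^k$-translates cover $\R^k$. Its volume $1/|\det(\chi_1,\dots,\chi_k)|$ is therefore at least one. Hence the determinant is $\pm1$, and after a change of basis $\chi_j(x)=x_j$.

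A rational interior point of $\Pi=[-\frac12,\frac12]^k$ is the only representative of its class in $\Pi$, so it is short. Consequently $\pm x_1,\dots,\pm x_k$ are the only nonzero integral functionals that satisfy \eqref{eq:short}. So almost surely $\xi$ is constant or has a type.

For $x\in\Q^k$, let $x^{(j)}$ be its projection to the $j$th axis. Only functions of type $j$ separate $0$ from $x^{(j)}$, and such a function does so exactly when it separates $0$ from $x$. Hence each type has positive probability, and $\delta(0,x)=\sum_j\delta(0,x^{(j)})$. Taking $x$ small gives the form of the norm.
\end{proof}

\begin{thm}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $q$ there is $n_0$ such that every vertex-transitive partial cube of isometric dimension $n\ge n_0$ with at most $n^q$ vertices has an even cycle as a Cartesian factor.
\item[(ii)] For every $r$ there is $N(r)$ such that the vertex-transitive partial cubes of degree $r$ are exactly the graphs
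\[
C_{2m_1}\B\cdots\B C_{2m_t}\B H,\qquad t\ge0,\quad m_1,\dots,m_t\ge2,
\]
where $H$ is a vertex-transitive partial cube of degree $r-2t$ with at most $N(r)$ vertices. In particular, for $r\ne2$ there are only finitely many prime vertex-transitive partial cubes of degree $r$.
\end{enumerate}
\end{thm}

\begin{proof}
A connected Cartesian product is a vertex-transitive partial cube exactly when all its factors are \cite{HIK}. So (ii) follows from (i) and \eqref{eq:size} by induction on $r$.

Suppose that (i) fails for some $q$, and take a sequence of counterexamples $G$ with $n\to\infty$. We suppress the index of the sequence and pass to subsequences freely. By \eqref{eq:bal} and Theorem \ref{thm:bft}, there are a normed torus $T=\R^k/\Z^k$ and maps $\varphi\colon V\to T$ with $o(1)$-dense images such that
\begin{equation}\label{eq:gh}
\delta(\varphi(u),\varphi(v))=d(u,v)/n+o(1),
\end{equation}
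uniformly in $u$ and $v$.

For each $x\in D=\Q^k/\Z^k$, choose a vertex $p(x)$ whose image is nearest to $x$. Each coordinate $e$ defines a function $\xi_e(x)=p(x)_e$ on $D$. Choose $e\in E$ uniformly at random. The space $\{-1,1\}^D$ is compact and metrizable, so we may assume that $\xi_e$ converges in distribution to a random function $\xi$. By \eqref{eq:gh}, $\xi$ satisfies the hypothesis of Lemma \ref{lem:torus}. From now on we use the coordinates given by that lemma.

First we make $\varphi$ exactly equivariant under $\Gamma=\mathrm{Aut}(G)$. This is done by averaging, as is usual for approximate homomorphisms \cite{Ka}.

\begin{claim}\label{cl:equi}
For large $n$ there are a map $\psi\colon V\to T$, uniformly within $o(1)$ of $\varphi$, and signed permutation matrices $M_\gamma$, $\gamma\in\Gamma$, such that
\[
\psi(\gamma v)-\psi(\gamma w)=M_\gamma\bigl(\psi(v)-\psi(w)\bigr)\qquad\text{for all }v,w\in V.
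\]
\end{claim}

\begin{proof}
An isometry of $T$ lifts to an isometry of $(\R^k,\|\cdot\|)$, which is affine by the Mazur--Ulam theorem. Its linear part preserves $\Z^k$ and permutes the vertices of the unit ball, which lie on the axes. So it is a signed permutation matrix.

By \eqref{eq:gh} and the Arzel\`a--Ascoli argument, any sequence of automorphisms, one for each graph, has a subsequence that converges uniformly, through the maps $\varphi$, to an isometry of $T$. Hence for every $\gamma\in\Gamma$ there are a signed permutation matrix $M_\gamma$ and a point $t_\gamma\in T$ such that
\[
M_\gamma^{-1}\bigl(\varphi(\gamma v)-t_\gamma\bigr)=\varphi(v)+h_\gamma(v),
\]
where $h_\gamma(v)\in\R^k$ is $o(1)$ uniformly in $\gamma$ and $v$. The uniform distance between isometries with different linear parts is bounded away from zero. So for large $n$ the matrix $M_\gamma$ is unique, and $M_{\gamma\beta}=M_\gamma M_\beta$.

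Put $\psi(v)=\varphi(v)+|\Gamma|^{-1}\sum_\gamma h_\gamma(v)$. The points
\[
M_\gamma^{-1}\bigl(\varphi(\gamma v)-\varphi(\gamma w)\bigr),\qquad\gamma\in\Gamma,
\]
form a family of diameter $o(1)$ in $T$. It therefore has a well-defined centroid, and this centroid is $\psi(v)-\psi(w)$. Since $M_\gamma^{-1}=M_\beta M_{\gamma\beta}^{-1}$, replacing $v,w$ by $\beta v,\beta w$ applies $M_\beta$ to the family, and hence to its centroid.
\end{proof}

\begin{claim}\label{cl:haar}
The image under $\psi$ of the uniform measure on $V$ converges to the Haar measure of $T$.
\end{claim}

\begin{proof}
Let $\mu$ be a subsequential limit and let $h$ be a continuous function on $[0,\infty)$. By vertex-transitivity, $\sum_vh(d(u,v)/n)$ does not depend on $u$. In the limit, the convolution of $\mu$ with $x\mapsto h(\delta(0,x))$ is constant. These functions include an approximate identity, so $\mu$ is the Haar measure.
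\end{proof}

Let $c_0(x)=1$, and let $c_j(x)=\exp(2\pi ix_j)$ for $1\le j\le k$. Extend $\xi$ to $T$ by the formula of Lemma \ref{lem:torus}, or as a constant, and put
\[
z_j(e)=\frac1{|V|}\sum_{v\in V}v_e\,c_j(\psi(v)),\qquad\hat\xi_j=\int_T\xi(x)c_j(x)\,dx .
\]

\begin{claim}\label{cl:four}
The tuple $(\xi_e,z_0(e),\dots,z_k(e))$ converges in distribution to $(\xi,\hat\xi_0,\dots,\hat\xi_k)$.
\end{claim}

\begin{proof}
Fix $\eta>0$. Partition $T$ into finitely many boxes of diameter at most $\eta$, and let $\kappa\colon T\to D$ send each box to a rational point in it. Every vertex $v$ is within distance $(\eta+o(1))n$ of $p(\kappa(\psi(v)))$. So replacing $v_e$ by $\xi_e(\kappa(\psi(v)))$ in the definition of $z_j(e)$ causes an error whose absolute value, averaged over $e$, is at most $2\eta+o(1)$. By Claim \ref{cl:haar}, the new expression is within $o(1)$, uniformly in $e$, of
\[
\int_T\xi_e(\kappa(x))\,c_j(x)\,dx .
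\]
This integral depends on finitely many values of $\xi_e$, so it is a continuous function of $\xi_e$. With $\xi$ in place of $\xi_e$, it tends to $\hat\xi_j$ almost surely as $\eta\to0$. Letting first $n\to\infty$ and then $\eta\to0$ proves the claim.
\end{proof}

By \eqref{eq:bal} we have $z_0(e)=0$ for all $e$, so $\xi$ is almost surely nonconstant. If $\xi$ has type $j$, then $|\hat\xi_j|=2/\pi>1/2$ and $\hat\xi_l=0$ for $l\ne j$. For $1\le j\le k$ define
\[
B_j=\{e\in E:\ |z_j(e)|>1/2,\ \text{and }|z_l(e)|<1/2\text{ for all }l\ne j\}.
\]
These sets are disjoint. By Claim \ref{cl:four}, $|B_j|/n$ tends to the probability of type $j$, which is positive, and only $o(n)$ coordinates lie in none of the sets.

By Claim \ref{cl:equi}, an automorphism permutes the functions $c_1\circ\psi,\dots,c_k\circ\psi$, up to rotations and reflections of the circle. It permutes the sets $B_j$ accordingly. Thus Lemma \ref{lem:circle} applies to $B_j$ with $\zeta=c_j\circ\psi$, and for large $n$ every $G_{B_j}$ is a cycle.

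Finally, let $x=(\frac12,0,\dots,0)$. A shortest path from $p(0)$ to $p(x)$ has $(\delta(0,x)+o(1))n$ edges. Only functions of type $1$ separate $0$ from $x$, so by Claim \ref{cl:four} only $o(n)$ of these edges have labels outside $B_1$. For large $n$ the path therefore has $2k$ consecutive edges with labels in $B_1$. All hypotheses of Lemma \ref{lem:split} now hold, and the even cycle $G_{B_1}$ is a Cartesian factor of $G$. This contradiction proves (i).
\end{proof}

Part (i) places no restriction on the degree. It says that prime vertex-transitive partial cubes other than cycles have diameter $|V|^{o(1)}$. Finding an explicit bound for $N(r)$ in part (ii) remains open.

\end{document}
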